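\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\intercal}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{A classification of popular four-point matrix patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

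\begin{abstract}
Let $M_1,M_2,M_3$ be $k\times k$ matrices which, together with their differences, are nonsingular. Must every set of density $\alpha$ admit some $d\ne0$ for which the pattern
\[x,\quad x+M_1d,\quad x+M_2d,\quad x+M_3d\]
occurs with density at least $\alpha^4-o(1)$? Berger, Sah, Sawhney, and Tidor proved this in $(\F_p^n)^k$, for odd $p$, when $M_3=M_1+M_2$ and no two eigenvalues of $M_2M_1^{-1}$ sum to zero. We extend their theorem to $[N]^k$ and to general finite abelian groups, and we prove that both hypotheses are necessary, up to reordering the matrices. This settles the question for every such pattern over $\Z$ and over $\F_p$, including $p=2$, where the spectral condition becomes semisimplicity. In particular, rotated squares in $[N]^2$ need not have a popular difference. Over $\F_p$, every pattern that fails does so by a power of $\alpha$.
\end{abstract}

\maketitle

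\section{Introduction}

\subsection{Popular differences and earlier work}
Green \cite{Gre05} proved that a set $A\subseteq[N]$ of density $\alpha$ contains $(\alpha^3-o(1))N$ three-term progressions sharing one nonzero common difference. Green and Tao \cite{GT10} obtained the corresponding bound $\alpha^4-o(1)$ for four-term progressions, and their argument covers the patterns $\{0,a,b,a+b\}$; see \cite{Gre07} for the finite field version. Ruzsa \cite[Appendix]{BHK05} showed that the phenomenon stops at five terms. Sah, Sawhney, and Zhao \cite{SSZ21}, with computer assistance, ruled out all other four-point patterns in $\Z$. Recent papers \cite{CDH26,SZ26} ask when one difference is popular for several patterns at once.

In ergodic theory, the analogous results for $\{0,a,b,a+b\}$ with integer coefficients are known for actions of $\Z$ \cite{BHK05}, of $\F_p^\omega$ \cite{BTZ15}, and, under finite index hypotheses, of countable abelian groups \cite{ABB21,Sha22}. They require ergodicity and do not directly give finitary statements. Ackelsberg, Bergelson, and Best \cite{ABB21} asked what happens when the coefficients are endomorphisms.

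Berger, Sah, Sawhney, and Tidor \cite{BSST22} took up the finitary question for matrix coefficients. They showed that all full-rank three-point patterns are popular (see also Kova\v{c} \cite{Kov21}). Their main theorem \cite[Theorem~1.2]{BSST22} says that the full-rank parallelogram $\{0,M_1,M_2,M_1+M_2\}$ is popular in $(\F_p^n)^k$, for $p$ odd, if no two eigenvalues of $M_2M_1^{-1}$ sum to zero. They also found one parallelogram that is not popular: for rotated squares over $\F_5$, every nonzero difference can have density at most $(1-c)\alpha^4$. They expected the positive result to extend to other groups, and a counterexample to exist whenever the spectral condition fails. Ackelsberg and Bergelson \cite{AB24} then conjectured that the same condition characterizes large intersections for parallelograms in ergodic actions of rings of integers.

\subsection{Our contributions}
We confirm both expectations of \cite{BSST22}, and show in addition that no full-rank four-point pattern other than a parallelogram is popular. To our knowledge, neither direction was known over $\Z$ for general matrices.

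For the positive result we avoid quadratic factors and nilmanifolds. We expand the structured part of a function into locally quadratic waves, grouped by their second derivatives. This is a concrete form of Szegedy's higher order Fourier decomposition on ultraproducts \cite{Sze12}. The equidistribution we need follows from Bogolyubov's lemma, and the spectral condition makes every surviving term of the count nonnegative. The only deep input is the $U^3$ inverse theorem.

For the negative result we show that, outside the popular case, the quadratic identities satisfied by the pattern do not cancel in fixed pairs. The random phase method of Fox, Pham, and Zhao \cite{FPZ21} turns this into a deficit on average over $d$. The difficulty is to obtain a deficit for every $d$. We do so with a separation argument, which replaces the computer calculations in \cite{BSST22,SSZ21}, and with an induction that removes any bounded collection of exceptional subspaces.

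\subsection{Summary of results}
Let $(\cO,K)$ be $(\Z,\Q)$ or $(\F_p,\F_p)$. A \emph{pattern} over $\cO$ is a quadruple $(M_0,M_1,M_2,M_3)$ of matrices in $\cO^{k\times k}$ with $M_0=0$. It has \emph{full rank} if $M_i-M_j$ is invertible over $K$ for all $i\ne j$. Put $\Omega=[N]^k$ if $\cO=\Z$, and $\Omega=(\F_p^n)^k$ if $\cO=\F_p$. For $A\subseteq\Omega$, write
\[\operatorname{pop}(A)=\frac1{|\Omega|}\max_{d\ne0}\#\{x: x+M_id\in A\text{ for }0\le i\le3\}.\]
The pattern is \emph{popular} if, for all $\alpha,\epsilon>0$ and all sufficiently large $\Omega$, every $A\subseteq\Omega$ of density at least $\alpha$ has $\operatorname{pop}(A)\ge\alpha^4-\epsilon$.

\begin{theorem}\label{thm:main}
A full-rank pattern over $\Z$, or over $\F_p$ for any prime $p$, is popular if and only if, after a permutation of $M_1,M_2,M_3$,
\begin{equation}\label{eq:condition}
M_3=M_1+M_2\qquad\text{and}\qquad J\in K[J^2],\quad\text{where }J=M_2M_1^{-1}.
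\end{equation}
\end{theorem}

For $K\ne\F_2$, the condition $J\in K[J^2]$ says exactly that no two eigenvalues of $J$ in $\ol K$ sum to zero. For $K=\F_2$, it says that $J$ is diagonalizable over $\ol K$ (Lemma~\ref{lem:spectral}). For example, the square $\{0,1,i,1+i\}$ in $\Z[i]$ is not popular, whereas the rhombus $\{0,1,\omega,1+\omega\}$ in the Eisenstein integers is. Affine lines in $\F_4^n$ are popular as well. Theorem~\ref{thm:main} contains the finitary counterpart of the linear case of the conjecture in \cite{AB24}; we do not address the ergodic statement.

Sufficiency comes from a theorem that is uniform over finite abelian groups.

\begin{theorem}\label{thm:groups}
For $M_1,M_2\in\Z^{k\times k}$ and $\epsilon>0$ there is $c>0$ with the following property. Let $G$ be a finite abelian group of exponent $m$ such that
\begin{equation}\label{eq:group-condition}
M_1,\ M_2,\ M_1\pm M_2\text{ are invertible modulo }m,\qquad J=M_2M_1^{-1}\in(\Z/m\Z)[J^2].
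\end{equation}
If $A\subseteq G^k$ has density $\alpha$, then at least $c|G|^k$ elements $d\in G^k$ satisfy
\[\#\{x: x,\ x+M_1d,\ x+M_2d,\ x+(M_1+M_2)d\in A\}\ge(\alpha^4-\epsilon)|G|^k.\]
\end{theorem}

By Lemma~\ref{lem:spectral}, \eqref{eq:group-condition} holds whenever the hypotheses of \cite[Theorem~1.2]{BSST22} hold modulo each prime dividing $|G|$. Our proof uses compactness and gives no explicit value of $c$.

Necessity holds in the following stronger form.

\begin{theorem}\label{thm:counter}
Suppose that a full-rank pattern satisfies \eqref{eq:condition} in no order. There is $c>0$, depending on $\cO$ and the pattern, such that for every $\alpha\in(0,c)$, every sufficiently large $\Omega$ contains a set $A$ of density at least $\alpha$ with
\[\operatorname{pop}(A)\le\begin{cases}(1-c)\alpha^4&\text{if }\cO=\Z,\\ \alpha^{4+c}&\text{if }\cO=\F_p.\end{cases}\]
\end{theorem}

The power saving improves \cite[Theorem~1.3]{BSST22} already for rotated squares over $\F_5$. The case $\cO=\Z$, $k=1$ is \cite[Theorem~1.6]{SSZ21}, where $c$ is absolute.

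\subsection{Notation and outline}
We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t\in\R/\Z$ to $0$. Characters take values in $\R/\Z$. The symbol $\E$ denotes an average over a finite set, and $\bE$ an expectation over random choices. For $f$ on a finite abelian group $\Gamma$ on which the $M_i$ act, put
\[\Lambda_f(d)=\E_{x\in\Gamma}\prod_{i=0}^3f(x+M_id).\]
Sections~\ref{sec:gowers}--\ref{sec:popular} prove Theorem~\ref{thm:groups} and the sufficiency in Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and can be read independently.

\section{Gowers norms and quadratic waves}\label{sec:gowers}

The positive argument has three steps. In this section we recall that the $U^3$-norm controls $\Lambda_f$ and define our structured functions. Section~\ref{sec:regularity} approximates an arbitrary function by structured ones. Section~\ref{sec:counting} counts patterns in a structured function.

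Let $\Gamma$ be a finite abelian group. With $\Delta_hf(x)=f(x+h)\ol{f(x)}$, the $U^3$-norm is given by $\|f\|_{U^3}^8=\E_{x,h_1,h_2,h_3}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f(x)$. If the $M_i-M_j$ are automorphisms of $\Gamma$ for $i\ne j$, and $|f_i|\le1$, then
\[\Big|\E_{x,d}\prod_{i=0}^3f_i(x+M_id)\Big|\le\min_i\|f_i\|_{U^3}.\]
This is \cite[Lemma~2.2]{BSST22}, whose proof uses invertibility only of the differences. A phase $e(\xi\cdot d)$ is the product of a linear phase in $x$ and one in $x+M_1d$, and linear phases do not change the $U^3$-norm. Telescoping therefore gives, for $f,g\colon\Gamma\to[0,1]$ and any $\nu(d)=\sum_\xi\wh\nu(\xi)e(\xi\cdot d)$,
\begin{equation}\label{eq:gvn}
|\E_d\,\nu(d)(\Lambda_f(d)-\Lambda_g(d))|\le4\|\wh\nu\|_{\ell^1}\|f-g\|_{U^3}.
\end{equation}

For $S\subseteq\wh\Gamma$ let $\|x\|_S=\max_{\xi\in S}\|\xi\cdot x\|$ and $B(S,\rho)=\{x:\|x\|_S<\rho\}$. This Bohr set has density $\Omega_{|S|,\rho}(1)$ \cite[Lemma~4.20]{TV06}. It is \emph{regular} if $|B(S,(1+\kappa)\rho)|/|B(S,\rho)|$ is within $100|S||\kappa|$ of $1$ whenever $100|S||\kappa|\le1$. A map $\phi\colon B\to\R/\Z$ is \emph{locally quadratic} if its alternating sum vanishes on every three-dimensional parallelepiped contained in $B$.

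We use the inverse theorem of Jamneshan and Tao, due to Green and Tao \cite{GT08} for groups of odd order. In stating it we have chosen a good base point and absorbed a linear phase into $\phi$.

\begin{theorem}[{\cite[Theorem~1.6]{JT23}}]\label{thm:inverse}
For every $\eta>0$ there is $\delta>0$ such that the following holds for every finite abelian group $\Gamma$. If $|f|\le1$ and $\|f\|_{U^3}\ge\eta$, then there are a regular Bohr set $B=B(S,\rho)$ with $|S|\le1/\delta$ and $\rho\ge\delta$, a locally quadratic $\phi\colon B\to\R/\Z$, and $x_0\in\Gamma$ such that
\[|\E_{h\in B}f(x_0+h)e(-\phi(h))|\ge\delta.\]
\end{theorem}

We now pass to sequences. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Until the end of Section~\ref{sec:counting}, a \emph{group} is a sequence $\Gamma=(\Gamma_n)$ of finite abelian groups. Points, subsets, functions and homomorphisms are likewise sequences, and assertions about them are required to hold for a set of $n$ belonging to $\mathcal U$. Complex-valued functions are bounded uniformly in $n$. Real parameters and implied constants do not depend on $n$. We put
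\[\int F=\lim_{n\to\mathcal U}\E F_n,\qquad\langle F,F'\rangle=\int F\ol{F'},\qquad\|F\|_2^2=\langle F,F\rangle,\qquad\|F\|_{U^3}=\lim_{n\to\mathcal U}\|F_n\|_{U^3}.\]

A set $X$ is \emph{dense} if $\int1_X>0$. A \emph{neighborhood} is a sequence of Bohr sets $B(S_n,\rho)$ with $|S_n|$ bounded. We write $B/a$ for $B$ with its radius divided by $a$. Neighborhoods are dense, their preimages under homomorphisms are neighborhoods, and the intersection of two contains a third. Bogolyubov's lemma \cite[Section~4.6]{TV06} says that $2X-2X$ contains a neighborhood whenever $X$ is dense.

\begin{definition}
A function $w$ on $\Gamma$ is \emph{continuous} if for each $\eta>0$ there is a neighborhood $B$ with $|w(x+h)-w(x)|\le\eta$ for all $x\in\Gamma$ and $h\in B$.

A \emph{local form} is a map $\beta\colon B\times B\to\R/\Z$, with $B$ a neighborhood, that is additive in each variable whenever all the arguments involved lie in $B$. It is \emph{null} if for each $\eta>0$ we have $\|\beta\|\le\eta$ on $B'\times B'$ for some neighborhood $B'\subseteq B$. Local forms are added on a common neighborhood. Their classes modulo null forms are \emph{symbols}, and make up an abelian group $\Sigma(\Gamma)$.
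\end{definition}

The name is borrowed from the related notion in \cite{GTZ12}.

\begin{definition}
A \emph{wave} is a function $F=w\,e(\phi)$, with $w$ continuous and $\phi\colon\Gamma\to\R/\Z$, for which there is a local form $\beta$ on some neighborhood $B$ satisfying
\begin{equation}\label{eq:wave}
\phi(x+h+h')-\phi(x+h)-\phi(x+h')+\phi(x)=\beta(h,h')\qquad\text{if }w(x)\ne0\text{ and }h,h'\in B.
\end{equation}
For a symbol $\beta$, let $\cQ_\beta$ be the linear span of the waves admitting a form in that class. Let $\cQ=\sum_\beta\cQ_\beta$.
\end{definition}

Directly from the definition, $\cQ_\beta\cQ_{\beta'}\subseteq\cQ_{\beta+\beta'}$ and $\ol{\cQ_\beta}=\cQ_{-\beta}$, and $\cQ_0$ contains the constants and all linear phases. If $L\colon\Gamma'\to\Gamma$ is a homomorphism and $F\in\cQ_\beta$, then $F\circ L\in\cQ_{L^*\beta}$, where $L^*\beta=\beta(L\,\cdot,L\,\cdot)$.

\section{A \texorpdfstring{$U^3$}{U3}-regularity lemma for finite abelian groups}\label{sec:regularity}

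Since $\cQ$ is an algebra, regularity reduces to approximating an orthogonal projection.

\begin{proposition}\label{prop:regularity}
For every $f\colon\Gamma\to[0,1]$ there are $[0,1]$-valued functions $g_1,g_2,\ldots\in\cQ$, forming a Cauchy sequence for $\|\cdot\|_2$, such that $\int g_j\to\int f$ and $\|f-g_j\|_{U^3}\to0$.
\end{proposition}

\begin{lemma}\label{lem:correlation}
If $|f|\le1$ and $\|f\|_{U^3}>\eta$, then $|\langle f,F\rangle|\ge c(\eta)>0$ for some wave $F$ with $|F|\le1$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:inverse} for each $n$, and translate so that $x_0=0$. Let $w(x)\in[0,1]$ be a piecewise linear function of $\|x\|_S$, equal to $1$ up to $(1-2\kappa)\rho$ and to $0$ from $(1-\kappa)\rho$ onwards. Since $\rho\ge\delta$, the function $w$ is continuous. Extend $\phi$ arbitrarily to $\Gamma$. If $\kappa$ is small in terms of $\delta$, regularity gives $|\E f\,w\,e(-\phi)|\ge\delta|B|/(2|\Gamma|)=\Omega_\eta(1)$.

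On $B(S,\kappa\delta/3)$ put $\beta(h,h')=\phi(h+h')-\phi(h)-\phi(h')+\phi(0)$. If $w(x)\ne0$, the parallelepiped at $0$ with sides $x,h,h'$ lies in $B$, which gives \eqref{eq:wave}. For $x\in B(S,\kappa\delta/3)$, the left side of \eqref{eq:wave} equals $\beta(x+h,h')-\beta(x,h')$ whenever these are defined. So the symmetric map $\beta$ is a local form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Let $D=\inf_{g\in\cQ}\|f-g\|_2$. Taking the real part of $g$ and truncating it to $[0,1]$ does not increase $|f-g|$. On a bounded interval, truncation is a uniform limit of $[0,1]$-valued polynomials. Hence there are $[0,1]$-valued $g_j\in\cQ$ with $\|f-g_j\|_2\to D$. They are Cauchy by the parallelogram law. For $F\in\cQ$ with $\|F\|_2\le1$, comparison with $g_j+\langle f-g_j,F\rangle F$ gives
\[|\langle f-g_j,F\rangle|^2\le\|f-g_j\|_2^2-D^2.\]
The right side tends to $0$ and does not depend on $F$. Taking $F=1$ gives the first limit, and Lemma~\ref{lem:correlation} gives the second.
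\end{proof}

\section{Equidistribution of waves and the counting lemma}\label{sec:counting}

Fix integer matrices $M_1,M_2$, and put $M_0=0$ and $M_3=M_1+M_2$. Let $G=(G_n)$, where each $G_n$ satisfies \eqref{eq:group-condition}. A \emph{weight} is a function $\nu\ge0$ with $\E\nu_n=1$ and $\|\wh\nu_n\|_{\ell^1}$ bounded. Every neighborhood $B$ supports a weight: take the normalized self-convolution of $1_{B/2}$ and apply Parseval's identity.

\begin{theorem}\label{thm:counting}
Let $g\in\cQ$ be a real-valued function on $G^k$, and let $\eta>0$. There is a neighborhood $B$ such that every weight $\nu$ supported on $B$ satisfies
\[\int\nu\Lambda_g\ge\Big(\int g\Big)^4-\eta.\]
\end{theorem}

\subsection{Equidistribution of waves}
The following dichotomy holds on any group $\Gamma$.

\begin{proposition}\label{prop:dichotomy}
Let $F\in\cQ_\beta$. If $\beta\ne0$ then $\int F=0$. If $\beta=0$ then $F$ is continuous.
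\end{proposition}

\begin{proof}
We may assume that $F=w\,e(\phi)$ is a wave, with form $\beta$ on $B$ as in \eqref{eq:wave}.

Suppose first that $\int F\ne0$. We show that $\beta$ is null. Put $a(h)=\E_x\Delta_hF(x)$. Since
\[\E_{h,h'\in B/8}\,a(h-h')=\E_x|\E_{h\in B/8}F(x+h)|^2\ge|\E F|^2,\]
there are $c>0$ and a dense set $X\subseteq B/4$ on which $|a|\ge c$. Given $\eta>0$, choose a neighborhood $B_\eta\subseteq B$ whose translations change $w$ by at most $\eta$. For $h\in B$, $y\in B_\eta$ and every $x$, \eqref{eq:wave} gives
\[\Delta_hF(x+y)=e(\beta(h,y))\Delta_hF(x)+O(\eta).\]
(If $w(x)=0$, both sides are $O(\eta)$.) Averaging over $x$ shows that $\|\beta(h,y)\|=O(\eta/c)$ for $h\in X$. By additivity, the same bound holds for $h\in2X-2X$, which contains a neighborhood. As $\eta$ is arbitrary, $\beta$ is null.

Now suppose that $\beta$ is null, and let $\eta>0$. Shrink $B$ so that $\|\beta\|\le\eta$ on $B\times B$ and translations by $B$ change $w$ by at most $\eta$. Choose a maximal set of points $x_j$ in the support of $w$ for which the sets $x_j+B/2$ are disjoint. There are boundedly many $x_j$, and the sets $x_j+B$ cover the support. The functions $\lambda_j(h)=\phi(x_j+h)-\phi(x_j)$ satisfy
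\begin{equation}\label{eq:approx-linear}
\|\lambda_j(h+h')-\lambda_j(h)-\lambda_j(h')\|\le\eta\qquad(h,h'\in B).
\end{equation}
By the pigeonhole principle there is a dense $X\subseteq B/4$ on which each $\lambda_j$ varies by at most $\eta$. Then \eqref{eq:approx-linear} gives $\|\lambda_j\|\le2\eta$ on $X-X$ and $\|\lambda_j\|\le5\eta$ on $2X-2X$.

Let $h\in2X-2X$. If $x=x_j+b$ with $b\in B$, then
\[\|\phi(x+h)-\phi(x)\|=\|\lambda_j(b+h)-\lambda_j(b)\|\le6\eta.\]
For any other $x$ we have $w(x)=0$. In both cases $|F(x+h)-F(x)|=O(\eta)$. Bogolyubov's lemma now shows that $F$ is continuous.
\end{proof}

\subsection{Solving the linear constraints}
We first relate the different forms of the spectral condition. For odd $p$, the implication from eigenvalues to $J\in\F_p[J^2]$ is \cite[Lemma~4.6]{BSST22}.

\begin{lemma}\label{lem:spectral}
Let $J$ be an invertible matrix.
\begin{enumerate}
\item Over a field $K$ of characteristic other than $2$, we have $J\in K[J^2]$ if and only if no two eigenvalues of $J$ sum to zero.
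\item Over $\Z/m\Z$ with $m$ odd, we have $J\in(\Z/m\Z)[J^2]$ if this eigenvalue condition holds modulo every prime dividing $m$.
\item Over $\F_2$, we have $J\in\F_2[J^2]$ if and only if $J$ is diagonalizable over $\ol\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the characteristic polynomial as $\chi(t)=a(t^2)+tb(t^2)$. Under the eigenvalue condition in (1) or (2), the matrix $\chi(-J)=-2Jb(J^2)$ is invertible. Thus $J=-a(J^2)b(J^2)^{-1}$, which is a polynomial in $J^2$ by the Cayley--Hamilton theorem. Conversely, if $J$ is a polynomial in $J^2$, then each eigenvalue is determined by its square. For (3), $\F_2[J^2]$ is the image of the Frobenius map on the finite ring $\F_2[J]$. This map is onto exactly when the ring is reduced, that is, when the minimal polynomial of $J$ is squarefree.
\end{proof}

Define $L_i\colon G^k\times G^k\to G^k$ by $L_i(x,d)=x+M_id$. The next lemma adapts the computation in \cite[Lemma~4.7]{BSST22} to symbols.

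\begin{lemma}\label{lem:pairing}
If $\beta_0,\ldots,\beta_3\in\Sigma(G^k)$ satisfy $\sum_iL_i^*\beta_i=0$, then $\beta_2=-\beta_1$ and $\beta_3=-\beta_0$.
\end{lemma}

\begin{proof}
Restricting a symbol on $G^k$ to pairs of coordinate subgroups gives a $k\times k$ matrix over $\Sigma(G)$. By local additivity, this matrix determines the symbol. For the same reason, if $\beta$ has matrix $A$ and $P,Q$ are fixed integer matrices, then $\beta(P\,\cdot,Q\,\cdot)$ has matrix $P^\TT AQ$. Writing $A_i$ for the matrix of $\beta_i$, the hypothesis gives
\begin{equation}\label{eq:relations}
\sum_iA_i=\sum_iA_iM_i=\sum_iM_i^\TT A_i=\sum_iM_i^\TT A_iM_i=0.
\end{equation}

Let $m_n$ be the exponent of $G_n$ and let $\cR=\prod_n\Z/m_n\Z$. Each $u\in\cR$ is an endomorphism of $G$, so it pulls neighborhoods back to neighborhoods. Hence $(u\beta)(h,h')=\beta(uh,h')$ makes $\Sigma(G)$ a module over the commutative ring $\cR$. Using this module structure, we may multiply the $A_i$ on either side by matrices over $\cR$. Over $\cR$ the matrices $M_1,M_2$ are invertible. Moreover $J\in\cR[J^2]$, because by Cayley--Hamilton the polynomials in \eqref{eq:group-condition} can be taken of degree less than $k$.

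By \eqref{eq:relations}, $\sum_iM_i^\TT A_i(M_3-M_i)=0$, that is, $M_1^\TT A_1M_2+M_2^\TT A_2M_1=0$. Similarly $M_2^\TT A_1M_1+M_1^\TT A_2M_2=0$. Therefore
\[A_1J+J^\TT A_2=0,\qquad J^\TT A_1+A_2J=0.\]
It follows that $A_1J^2=-J^\TT A_2J=(J^\TT)^2A_1$, and so $A_1J=J^\TT A_1$. The first equation now gives $A_1+A_2=0$, and \eqref{eq:relations} gives $A_0+A_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Write $g=\sum_\beta g_\beta$, a finite sum with $g_\beta\in\cQ_\beta$. Replacing $g_\beta$ by $(g_\beta+\ol{g_{-\beta}})/2$, we may assume that $g_{-\beta}=\ol{g_\beta}$. Then $\int\nu\Lambda_g$ is a finite sum of integrals $\int\nu(d)H(x,d)$ over $G^k\times G^k$, where
\[H(x,d)=\prod_{i=0}^3g_{\beta_i}(x+M_id)\in\cQ_\gamma,\qquad\gamma=\sum_iL_i^*\beta_i.\]

Suppose that $\gamma\ne0$. For each $n$ choose the character $\xi$ that maximizes $|\E_{x,d}H(x,d)e(\xi\cdot d)|$. The function $H(x,d)e(\xi\cdot d)$ lies in $\cQ_\gamma$, so this maximum tends to $0$ along $\mathcal U$ by Proposition~\ref{prop:dichotomy}. Hence the term vanishes for every weight.

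Suppose that $\gamma=0$. Then $H$ is continuous. If $B$ is small enough, the term is therefore as close as we like to $\int H(x,0)$. By Lemma~\ref{lem:pairing},
\[H(x,0)=|g_{\beta_0}(x)|^2|g_{\beta_1}(x)|^2\ge0.\]
The term with all $\beta_i=0$ gives $\int g_0^4\ge(\int g_0)^4$, and $\int g_0=\int g$ by Proposition~\ref{prop:dichotomy}.
\end{proof}

\section{Popular differences for parallelograms}\label{sec:popular}

We prove a version of Theorem~\ref{thm:groups} for functions, with the difference confined to a given Bohr set. Theorem~\ref{thm:groups} is the case $f=1_A$, $S=\{0\}$.

\begin{theorem}\label{thm:functional}
Fix $M_1,M_2\in\Z^{k\times k}$, let $M_3=M_1+M_2$, and let $\epsilon,s,\rho>0$. There is $c>0$ such that, for every finite abelian group $G$ satisfying \eqref{eq:group-condition}, every $f\colon G^k\to[0,1]$, and every set $S$ of at most $s$ characters of $G^k$,
\[\#\{d\in B(S,\rho):\Lambda_f(d)\ge(\E f)^4-\epsilon\}\ge c|G|^k.\]
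\end{theorem}

\begin{proof}
Otherwise, take a counterexample $(G_n,f_n,S_n)$ for each $c=1/n$, and put $\alpha=\int f$. Weights are bounded, so every weight $\nu$ supported on the neighborhood $B(S,\rho)$ has $\int\nu\Lambda_f\le\alpha^4-\epsilon$.

Let $\eta=\epsilon/10$, and take $g_1,g_2,\ldots$ from Proposition~\ref{prop:regularity}. Fix $j$ such that $(\int g_j)^4\ge\alpha^4-\eta$ and $\|g_l-g_j\|_2\le\eta$ for all $l\ge j$. Theorem~\ref{thm:counting} gives a weight $\nu$ supported on $B(S,\rho)$ with $\int\nu\Lambda_{g_j}\ge\alpha^4-2\eta$. For every $d$ we have $|\Lambda_{g_l}(d)-\Lambda_{g_j}(d)|\le4\E|g_l-g_j|$. Hence $\int\nu\Lambda_{g_l}\ge\alpha^4-6\eta$ for all $l\ge j$. Keep $\nu$ fixed and let $l\to\infty$. By \eqref{eq:gvn}, $\int\nu\Lambda_f\ge\alpha^4-6\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Over $\F_p$, lift $M_1,M_2$ to integer matrices and apply Theorem~\ref{thm:groups} with $G=\F_p^n$. For large $n$, one of the resulting differences is nonzero.

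Over $\Z$ we use Green's transfer from cyclic groups \cite{Gre05}. Choose a prime $q\ge N$ with $q=(1+o(1))N$. For large $q$, \eqref{eq:condition} reduces modulo $q$ to give \eqref{eq:group-condition}. Regard $A$ as a subset of $(\Z/q\Z)^k$, and apply Theorem~\ref{thm:functional} with the $k$ characters $d\mapsto d_a/q$. We obtain a nonzero integer vector $d$, with entries smaller than $\rho q$ in absolute value, such that $\Lambda_{1_A}(d)\ge\alpha^4-\epsilon-o(1)$. For all but $O(\rho q^k)$ points $x\in[q]^k$, the four points $x+M_id$ lie in $[q]^k$, so a pattern modulo $q$ is a pattern over $\Z$. Taking $\rho$ and $\epsilon$ small finishes the proof.
\end{proof}

\section{Counterexamples for all other patterns}\label{sec:counter}

We return to individual finite groups. Fix a full-rank pattern that satisfies \eqref{eq:condition} in no order. Our main task is to construct a bounded function $f\ge0$ of mean $1$ such that $\Lambda_f(d)\le\theta<1$ for all $d\ne0$. We first find the algebraic obstruction, then build a function that handles differences outside boundedly many subspaces, and finally repair those subspaces at random.

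\subsection{Quadratic identities}
Let $\cS$ be the group of symmetric matrices in $\cO^{k\times k}$. For $r=(A_0,A_1,A_2,A_3)\in\cS^4$, put
\[\sigma(r)=\sum_iA_i,\qquad\lambda(r)=\sum_iA_iM_i,\qquad\tau(r)=\sum_iM_i^\TT A_iM_i,\]
so that
\begin{equation}\label{eq:expansion}
\sum_i(x+M_id)^\TT A_i(x'+M_id')=x^\TT\sigma(r)x'+x^\TT\lambda(r)d'+x'^\TT\lambda(r)d+d^\TT\tau(r)d'.
\end{equation}
Define
\[R'=\{r:\sigma(r)=\lambda(r)=0\},\qquad R=\{r\in R':\tau(r)=0\}.\]
A nonzero element of $R'$ has at least three nonzero coordinates. Indeed, if only $A_i,A_j$ can be nonzero, then $A_j=-A_i$ and $A_i(M_i-M_j)=0$.

\begin{lemma}\label{lem:unpaired}
For all $i\ne j$, some element of $R$ has $A_i+A_j\ne0$.
\end{lemma}

\begin{proof}
Clearing denominators, we may work over $K$. Suppose that $A_i+A_j=0$ throughout $R$. The complementary pair also cancels, so after permuting $M_1,M_2,M_3$ we may assume that $\{i,j\}=\{1,2\}$. We will deduce \eqref{eq:condition}. Put
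\[J=M_2M_1^{-1},\qquad J'=(M_2-M_3)(M_1-M_3)^{-1},\qquad X=J'J^{-1}.\]

Let $A$ be symmetric with $AX=X^\TT A$. Equivalently, both $A$ and $J^\TT AJ'$ are symmetric. Set $A_2=A$ and $A_1=-J^\TT AJ'$, and define symmetric matrices $A_3$ and $A_0$ by
\[\sum_iM_i^\TT A_iM_i=0,\qquad\sum_i(M_i-M_3)^\TT A_i(M_i-M_3)=0,\]
respectively. We also have
\[\sum_iM_i^\TT A_i(M_i-M_3)=M_1^\TT(A_1+J^\TT A_2J')(M_1-M_3)=0.\]
The quadruples $(M_id)_i$ and $((M_i-M_3)d)_i$ span all quadruples $(x+M_id)_i$. So the symmetric form \eqref{eq:expansion} vanishes, and $(A_0,\ldots,A_3)\in R$. Our assumption therefore yields
\begin{equation}\label{eq:rigid}
J^\TT AJ'=A\qquad\text{whenever }A=A^\TT\text{ and }AX=X^\TT A.
\end{equation}

Decompose $K^k$ into cyclic $K[X]$-modules $V_a\cong K[t]/(\mu_a)$. On $V_a$, let the pairing of two polynomials be the coefficient of $t^{\deg\mu_a-1}$ in their product modulo $\mu_a$. This form is symmetric and nondegenerate, and $X$ is self-adjoint for it (compare \cite{TZ59}). Let $A^\circ$ be the matrix of the orthogonal sum of these forms, and let $*$ denote its adjoint. If $Y=Y^*$ commutes with $X$, then \eqref{eq:rigid} applies to $A^\circ Y$ and gives $J^*YJ'=Y$. The case $Y=I$ gives $J^*=J'^{-1}$. Thus $J'$ commutes with every self-adjoint element of the centralizer of $X$.

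These elements generate the centralizer as an algebra. To see this, note that the projections $E_a$ onto the $V_a$ are among them, and let $Y$ commute with $X$. The block $E_aYE_a$ is $E_a$ times a polynomial in $X$, since $V_a$ is cyclic. For $a\ne b$, the block $Y'=E_aYE_b$ equals $E_a(Y'+Y'^*)E_b$.

A matrix commuting with the whole centralizer of $X$ is a polynomial in $X$. Hence $J'\in K[X]$. In particular $J'$ is self-adjoint, so $J=J'^{-1}$ and $X=J^{-2}$. It follows that $J\in K[X]=K[J^2]$. Finally, $JJ'=I$ says that $J(JM_1-M_3)=M_1-M_3$, or
\[(I-J)M_3=(I-J^2)M_1.\]
Since $I-J$ is invertible, $M_3=M_1+M_2$. This is \eqref{eq:condition}, a contradiction.
\end{proof}

\subsection{The initial construction}
Let $\cT$ be the compact dual group of $\cS$. It is a torus or a finite $\F_p$-vector space. We call $F\colon\cT^m\to[0,\infty)$ a \emph{model} if it is a trigonometric polynomial of mean $1$. We view $r\in(\cS^4)^m$ either as $m$ \emph{components} in $\cS^4$ or as four \emph{coordinates} $r_0,\ldots,r_3\in\cS^m$, and apply $\sigma,\lambda,\tau$ componentwise. The \emph{profile} of $F$ is
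\[\Phi_F(t)=\sum_{r\in(R')^m}e(\tau(r)\cdot t)\prod_{i=0}^3\wh F(r_i)\qquad(t\in\cT^m).\]
It will be the pattern count at a generic difference, with $t$ recording the values of some quadratic forms at that difference.

The profile is the average of $F(u_0)\cdots F(u_3)$ over those characters $(u_0,\ldots,u_3)$ of $(\cS^m)^4$ that agree with $r\mapsto\tau(r)\cdot t$ on $(R')^m$. So $\Phi_F\ge0$. If $\ell\in\cO^{m\times s}$ has rank $m$, then $\ell^\TT$ is injective on $m$-tuples of matrices and commutes with $\sigma,\lambda,\tau$. Hence $F\circ\ell$ is a model on $\cT^s$, and
\begin{equation}\label{eq:functorial}
\Phi_{F\circ\ell}(t)=\Phi_F(\ell t).
\end{equation}

\begin{proposition}\label{prop:model}
There are $m\ge1$ and $\gamma>0$ such that some finite convex combination of profiles of models on $\cT^m$ is at most $1-4\gamma$ everywhere.
\end{proposition}

\begin{proof}
By \eqref{eq:functorial}, adding unused variables does not change a profile, so we may regard all profiles as continuous functions on the compact space $\cT^{\mathbb N}$. If the proposition fails, their convex hull misses the open convex set of functions with maximum less than $1$. The Hahn--Banach and Riesz theorems then give a probability measure $\mu$ on $\cT^{\mathbb N}$ with $\int\Phi_F\,d\mu\ge1$ for every model $F$.

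We first remove the phases from this inequality. Fix a model $F$ on $\cT^m$, and let $\ell\in\cO^{m\times s}$ act on the first $s$ coordinates of $t$. By \eqref{eq:functorial} and nonnegativity,
\begin{equation}\label{eq:rank}
\int\Phi_F(\ell t)\,d\mu(t)\ge1_{\operatorname{rank}\ell=m}.
\end{equation}
Choose the entries of $\ell$ independently. If $\cO=\F_p$, take them uniform and let $s\to\infty$. If $\cO=\Z$, take them uniform in $\{b!,2b!,\ldots,Lb!\}$, and let $L\to\infty$, then $b\to\infty$, then $s\to\infty$. In both cases the probability of rank $m$ tends to $1$. For $\xi\in\cS^m$,
\[\bE\,e(\xi\cdot\ell t)=\prod_{a\le m}\prod_{v\le s}\bE\,e(\ell_{av}\,\xi_a\cdot t_v)\longrightarrow1_{\xi\in W(t)^m}.\]
Here $W(t)$ is the subgroup of those $A\in\cS$ for which every $A\cdot t_v$ is zero (if $\cO=\F_p$) or rational (if $\cO=\Z$). Put $R_t=\{r\in R':\tau(r)\in W(t)\}$. This is a free $\cO$-module containing $R$. Dominated convergence in \eqref{eq:rank} gives
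\begin{equation}\label{eq:dual}
\sum_{r\in(R')^m}\mu\{t:r\in R_t^m\}\prod_{i=0}^3\wh F(r_i)\ge1\qquad\text{for every }m\text{ and every model }F\text{ on }\cT^m.
\end{equation}
There are only countably many possibilities for $R_t$. Let $\mathcal M$ be the set of those that occur with positive probability.

We test \eqref{eq:dual} on the following models. Given $r^*\in(R')^m$, let $\Xi=\{\pm r_0^*,\ldots,\pm r_3^*\}\setminus\{0\}$ and
\[F(u)=1+\epsilon\sum_{\xi\in\Xi}z_\xi e(\xi\cdot u),\qquad|z_\xi|=1,\quad z_{-\xi}=\ol{z_\xi},\quad0<\epsilon\le1/8.\]
The left side of \eqref{eq:dual} becomes $1+\epsilon^3P_3(z)+\epsilon^4P_4(z)$. Here $P_j$ collects the terms in which exactly $j$ coordinates of $r$ are nonzero. It is real-valued, and is a combination of monomials of degree $j$ in the $z_\xi$ with nonnegative coefficients.

\emph{Case 1: some module in $\mathcal M$ has a nonzero element with a zero coordinate.} Take this element as $r^*$, with $m=1$. Then $P_3$ is positive at $z\equiv1$, hence negative at $z\equiv-1$. For small $\epsilon$ this contradicts \eqref{eq:dual}.

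\emph{Case 2: each coordinate projection is injective on each module in $\mathcal M$.} Then $P_3=0$. Choose a module in $\mathcal M$ of maximal rank $m$, and let the components of $r^*$ be a basis of it. Lemma~\ref{lem:unpaired} shows that $R\ne0$, so $m\ge1$. The term $r=r^*$ makes $P_4$ positive at $z\equiv1$.

Consider any $r$ contributing to $P_4$, with components in a module $R''\in\mathcal M$. Its coordinate $r_0$ equals $\pm r_j^*$ for some $j$, so by injectivity it consists of $m$ linearly independent matrices. Thus the components of $r$ are linearly independent. By maximality of $m$, their $K$-span contains $R''$, and hence $R$. Lemma~\ref{lem:unpaired} now shows that $r_i+r_j\ne0$ for all $i\ne j$.

As in \cite{FPZ21}, choose $z$ uniformly at random. Each monomial $z_{r_0}z_{r_1}z_{r_2}z_{r_3}$ has mean zero, since the factor $z_{r_0}$ is not cancelled by any other. (In characteristic $2$, the four factors are independent signs.) So $P_4$ is continuous, has mean zero, and is not identically zero. It is therefore negative somewhere, again contradicting \eqref{eq:dual}.
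\end{proof}

To realize a convex combination by one function, we place different models on different cosets of a subgroup, in the manner of Fox and Pham \cite{FP21}. Models on different cosets must not interact. Call $q$ \emph{allowed} if it is a power of $p$ (when $\cO=\F_p$), or a prime modulo which the pattern has full rank (when $\cO=\Z$).

\begin{lemma}\label{lem:family}
For every sufficiently large allowed $q_0$, with $H=\F_{q_0}^k$ and $s=\lfloor\sqrt{q_0}\rfloor$, there are models $(F_a)_{a\in H}$ on $\cT^s$ such that:
\begin{enumerate}
\item $\E_{a\in H}\Phi_{F_a}(t)\le1-2\gamma$ for every $t\in\cT^s$;
\item if $a_0,\ldots,a_3$ are distinct, $\wh{F_{a_i}}(\xi_i)\ne0$ for each $i$, and $\sum_i\xi_i=0$, then every $\xi_i$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently for each $a$, draw a model $F_a'$ from the convex combination in Proposition~\ref{prop:model}, and an independent uniform matrix $\ell_a\in\{0,1\}^{m\times s}$. Put $F_a=F_a'\circ\ell_a$.

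A subspace of $K^s$ of dimension $j$ contains at most $2^j$ vectors of $\{0,1\}^s$. So with probability $1-O(|H|^42^{4m-s})=1-o(1)$, the $4m$ rows of any four of the $\ell_a$ are linearly independent. Since the frequencies of $F_a$ lie in $\ell_a^\TT\cS^m$, this gives (2). It also makes \eqref{eq:functorial} applicable.

For fixed $t$, the variables $\Phi_{F_a'}(\ell_at)$ are independent and bounded, with mean at most $1-4\gamma$. By Hoeffding's inequality, their average exceeds $1-3\gamma$ with probability $\exp(-\Omega(s^2))$. If $\cT$ is finite, a union bound over $t$ gives (1). If $\cT$ is a torus, the average is $O(s)$-Lipschitz in $t$ for the supremum metric, so a union bound over a net of size $\exp(O(s\log s))$ suffices.
\end{proof}

\subsection{Repairing the special directions}
In this subsection, $V$ is a finite vector space on which the $M_i$ act linearly with invertible differences. A random function $g$ on a finite abelian group is \emph{built on} a list of subgroups if independent random variables are attached to their cosets, and $g(x)$ depends only on $x$ and the variables of the cosets containing $x$. A \emph{multiplier} is a random function $g\ge0$ with $\bE g(x)=1$ for all $x$. Write
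\[\Pi_g(d)=\max_x\bE\prod_{i=0}^3g(x+M_id).\]
For independent multipliers, $\Pi_{gg'}\le\Pi_g\Pi_{g'}$.

The two cases in the next proof adapt the construction of Mandache \cite{Man18} and the random dilations of \cite[Section~2]{SSZ21}. Both ideas are used for rotated squares in \cite[Section~6]{BSST22}.

\begin{lemma}\label{lem:one-subspace}
For $\eta>0$ there is $C=C(\eta)$ with the following property. For every subspace $U\le V$ there are a multiplier $g\le C$, built on at most $C$ subspaces of dimension $\dim U$, and a union $E$ of at most $18$ subspaces of dimension less than $\dim U$, such that
\[\Pi_g(d)\le\begin{cases}\eta&\text{if }d\in U,\\1+\eta&\text{if }d\notin U,\end{cases}\qquad\text{for all }d\notin E\cup\{0\}.\]
If $M_1U=M_2U$, we may take $E=\emptyset$.
\end{lemma}

\begin{proof}
Write $x_i=x+M_id$. We construct a random $h\colon V\to[-6,6]$ such that:
\begin{enumerate}
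\item[(a)] $\bE h(y)=0$ for all $y$, and every moment $\bE h(y_1)\cdots h(y_j)$ is nonnegative;
\item[(b)] $\bE h(x_i)h(x_j)=0$ for $i\ne j$ and $d\notin E\cup\{0\}$;
\item[(c)] $\bE h(x_0)h(x_1)h(x_2)\ge1$ for $d\in U$.
\end{enumerate}
For $0<\epsilon\le1/6$ and $d\notin E\cup\{0\}$, these properties give
\[\Pi_{1-\epsilon h}(d)\le1-\epsilon^31_U(d)+6^4\epsilon^4.\]
Let $g$ be the product of $\lceil\epsilon^{-7/2}\rceil$ independent copies of $1-\epsilon h$. Then $\Pi_g(d)\le\exp(-\epsilon^{-1/2}1_U(d)+O(\epsilon^{1/2}))$, which suffices for small $\epsilon$.

Put $U_{ij}=(M_i-M_j)U$ for $0\le i<j\le2$. These spaces have the same dimension, and each lies in the sum of the other two. So they are either all distinct or all equal.

Suppose they are distinct. Let $s_{ij}$ assign independent uniform signs to the cosets of $U_{ij}$, and put
\[h=s_{01}s_{02}+s_{01}s_{12}+s_{02}s_{12}.\]
Every monomial in the signs has mean $0$ or $1$, and (a) follows. The moment $\bE h(y)h(y')$ vanishes unless $y-y'$ lies in the intersection of two of the $U_{ij}$. Taking the preimages of these three intersections under the six maps $M_i-M_j$ gives $E$ and (b). For $d\in U$, the product $(s_{01}s_{02})(x_0)\,(s_{01}s_{12})(x_1)\,(s_{02}s_{12})(x_2)$ equals $1$, which gives (c).

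Suppose they are equal. Independently on each coset of $U_{01}$, choose a uniform $\xi\in\wh V$ and an independent uniform triple $(c_0,c_1,c_2)\in(\R/\Z)^3$ with sum zero. On that coset, put
\[\xi_1=\xi\circ M_1^{-1},\qquad\xi_2=-\xi\circ M_2^{-1},\qquad\xi_0=-\xi_1-\xi_2,\qquad h(y)=2\operatorname{Re}\sum_{i=0}^2e(c_i+\xi_i\cdot y).\]
Each $\xi_i$ is uniform, since $M_2^{-1}-M_1^{-1}=M_2^{-1}(M_1-M_2)M_1^{-1}$ is invertible. Every term in the expansion of a moment is a multiplicative character of the compact group of random choices, so has mean $0$ or $1$, and (a) follows. Values of $h$ on different cosets are independent. For $y\ne y'$ in one coset, averaging over the $c_i$ in $h(y)h(y')$ leaves only the terms $e(\pm\xi_i\cdot(y-y'))$, which have mean zero. This gives (b) with $E=\emptyset$. For $d\in U$, the points $x_0,x_1,x_2$ share a coset and $\sum_{i=0}^2(c_i+\xi_i\cdot x_i)=0$, which gives (c).
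\end{proof}

\begin{lemma}\label{lem:many-subspaces}
Let $U_1,\ldots,U_j\le V$ have dimension at most $D$, and let $0<\eta<1$. There is a multiplier $g\le C$, built on at most $C$ subspaces of dimension at most $D$, where $C=C(j,D,\eta)$, such that $\Pi_g\le1+\eta$ on $V\setminus\{0\}$ and $\Pi_g\le\eta$ on $\bigcup_iU_i\setminus\{0\}$.
\end{lemma}

\begin{proof}
We induct on $D$, taking $g=1$ when $D=0$. Choose $0<\eta_1\le\eta/2$ with $(1+\eta_1)^{j+1}\le1+\eta$. Apply Lemma~\ref{lem:one-subspace} independently to each $U_i$ with parameter $\eta_1$, and let $g'\le C'$ be the product of the multipliers. The exceptional sets together form a union $E$ of at most $18j$ subspaces of dimension at most $D-1$. By induction, take an independent multiplier $g''$ for these subspaces, with parameter $\min(\eta_1,\eta/C'^4)$. Put $g=g'g''$.

On $E\setminus\{0\}$ we have $\Pi_g\le C'^4\Pi_{g''}\le\eta$. At any other nonzero $d$ we have $\Pi_g(d)\le(1+\eta_1)^{j+1}\le1+\eta$, and this improves to $\eta_1(1+\eta_1)^j\le\eta$ if $d$ lies in some $U_i$.
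\end{proof}

\subsection{Completing the construction}
We pass from expectations to actual functions by a standard concentration argument.

\begin{lemma}\label{lem:concentration}
Fix $C$. Let $f\colon\Gamma\to[0,C]$ be built on at most $C$ subgroups, each of index at least $|\Gamma|^{1/C}$. As $|\Gamma|\to\infty$, with probability $1-o(1)$, the mean $\E f$ and all the values $\Lambda_f(d)$ are uniformly within $o(1)$ of their expectations.
\end{lemma}

\begin{proof}
A subgroup of index $Q$ carries $Q$ variables, and changing one of them changes each quantity by $O_C(1/Q)$. By the bounded differences inequality, a deviation of $\delta$ has probability at most $2\exp(-\Omega_C(\delta^2|\Gamma|^{1/C}))$. Take a union bound over $d$.
\end{proof}

In particular, given $f\colon\Gamma\to[0,1]$, we may include each $x$ in a set $A$ independently with probability $f(x)$. For $d\ne0$ the four points of the pattern are distinct. So there is a set $A$ with
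\begin{equation}\label{eq:sampling}
\E1_A=\E f+o(1),\qquad\Lambda_{1_A}(d)=\Lambda_f(d)+o(1)\quad\text{for all }d\ne0.
\end{equation}

\begin{proposition}\label{prop:function}
There are $\theta\in(0,1)$, $C>1$ and, if $\cO=\Z$, a prime $q_0$ such that the following holds. Let $G=\Z/q_0q\Z$ with $q$ a sufficiently large prime if $\cO=\Z$, and let $G=\F_p^n$ with $n$ sufficiently large if $\cO=\F_p$. Then some $f\colon G^k\to[0,C]$ has $\E f=1$ and $\Lambda_f(d)\le\theta$ for all $d\ne0$.
\end{proposition}

\begin{proof}
Assume first that $\cO\ne\F_2$. Fix $q_0,H,s$ and $(F_a)$ as in Lemma~\ref{lem:family}, with $q_0$ so large that
\[(1-1/|H|)^{-4}(1-2\gamma)\le1-\gamma.\]
Write $G^k=H\times V$, where $V=\F_q^k$ and $q$ is allowed. All asymptotics refer to $q\to\infty$.

For $\omega\in\F_q^s$ and an $s$-tuple $\xi$ of matrices over $\cO$, let $\xi_\omega=\sum_v\omega_v\xi_v\in\F_q^{k\times k}$. Consider the finitely many $r=(r_0,\ldots,r_3)$ in which each $r_i$ is a frequency of some $F_a$. Choose $\omega$ so that, for all these $r$, we have $\sigma(r)_\omega\ne0$ whenever $\sigma(r)\ne0$, and $\lambda(r)_\omega\ne0$ whenever $\lambda(r)\ne0$. This is possible for large $q$, because a random $\omega$ violates each requirement with probability at most $1/q$. Let $E$ be the union of the kernels of the nonzero matrices $\lambda(r)_\omega$. It is a union of boundedly many proper subspaces of $V$.

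Fix a nontrivial character $\psi\colon\F_q\to\R/\Z$, and define $u\colon V\to\cT^s$ by $\xi\cdot u(x)=\psi(x^\TT\xi_\omega x)$ for $\xi\in\cS^s$. By \eqref{eq:expansion},
\[\sum_ir_i\cdot u(x+M_id)=\psi\big(x^\TT\sigma(r)_\omega x+2x^\TT\lambda(r)_\omega d\big)+\tau(r)\cdot u(d).\]
Apply $e(\cdot)$ and average over $x$. If $\sigma(r)\ne0$, the result is $O(q^{-1/2})$ by the Gauss sum estimate. If $\sigma(r)=0$, $\lambda(r)\ne0$ and $d\notin E$, it is zero. Expanding in Fourier series, we obtain $\E_xF_a(u(x))=1+o(1)$ and, uniformly in $d$,
\begin{align}
\E_x\prod_iF_a(u(x+M_id))&=\Phi_{F_a}(u(d))+o(1)&&\text{if }d\notin E,\label{eq:same}\\
\E_x\prod_iF_{a_i}(u(x+M_id))&=1+o(1)&&\text{if }a_0,\ldots,a_3\text{ are distinct}.\label{eq:distinct}
\end{align}
The second line uses Lemma~\ref{lem:family}(2) and holds for every $d$, including $0$.

Let $(g_a)_{a\in H}$ be independent copies of the multiplier given by Lemma~\ref{lem:many-subspaces} for $E$ and a small constant $\eta$. Put $w(a)=1_{a\ne0}/(1-1/|H|)$ and
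\[f(a,x)=w(a)F_a(u(x))g_a(x).\]
Then $f$ is bounded independently of $q$, and its expected mean is $1+o(1)$. Consider a nonzero difference $(b,d)\in H\times V$.

If $b\ne0$, the points $a+M_ib$ are distinct. The four multipliers are then independent, and \eqref{eq:distinct} gives
\[\bE\Lambda_f(b,d)=\frac{1-4/|H|}{(1-1/|H|)^4}+o(1).\]
The fraction is a constant less than $1$. If $b=0$ and $d\notin E$, then \eqref{eq:same} and Lemma~\ref{lem:family}(1) give
\[\bE\Lambda_f(0,d)\le(1+\eta)(1-\gamma)+o(1).\]
If $b=0$ and $d\in E\setminus\{0\}$, then
\[\bE\Lambda_f(0,d)\le\eta\|w\|_\infty^4\max_a\|F_a\|_\infty^4.\]
For small $\eta$, all three bounds stay below a constant less than $1$. The function $f$ is built on boundedly many subgroups of index at least $q$. Apply Lemma~\ref{lem:concentration} and normalize the mean.

For $\cO=\F_2$, take instead $V=\F_q^k\times\F_q^k$ and $\xi\cdot u(x,x')=\psi(x^\TT\xi_\omega x')$. Let $E$ be the union of the proper subspaces $\ker\lambda(r)_\omega\times\ker\lambda(r)_\omega$ with $\lambda(r)\ne0$. By \eqref{eq:expansion}, the average over $(x,x')$ is $O(1/q)$ if $\sigma(r)\ne0$. It is zero if $\sigma(r)=0$, $\lambda(r)\ne0$ and $(d,d')\notin E$. Hence \eqref{eq:same} and \eqref{eq:distinct} hold, and the rest of the proof is unchanged. Now $|G|=q_0q^2$, so we use two consecutive values of $\log_2q_0$ to cover both parities of $n$.
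\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\theta$ and $C$ from Proposition~\ref{prop:function}.

Let $\cO=\Z$. Choose a prime $q$ such that $N'=q_0q\le N$ and $N'=(1-o(1))N$, and take the function $f$ on $(\Z/N'\Z)^k$. Fix $\delta>0$ with $(1+\delta)^4\theta<1$. For $\alpha\le1/((1+\delta)C)$, apply \eqref{eq:sampling} to $(1+\delta)\alpha f$, and regard the resulting set $A$ as a subset of $[N']^k\subseteq[N]^k$. For large $N$ it has at least $\alpha N^k$ elements. If $A$ contains an integer pattern with difference $d\ne0$, then $x$ and $x+M_1d$ are distinct points of $[N']^k$, so $d\not\equiv0\pmod{N'}$. Hence $\operatorname{pop}(A)\le(1+\delta)^4\theta\alpha^4+o(1)$, as required.

Let $\cO=\F_p$. We take a tensor power and repair the differences that vanish in some factor. Choose $\eta>0$ so that
\[\theta_1=\max\{(1+\eta)\theta,\ C^4\eta\}<1.\]
Let $C_1>1$ be $C$ times the constant of Lemma~\ref{lem:one-subspace} for this $\eta$. Given small $\alpha$, let $L$ be the largest integer with $2\alpha C_1^L\le1$. Split $n$ into $L$ nearly equal parts, so that $(\F_p^n)^k=\Gamma_1\times\cdots\times\Gamma_L$. For large $n$, Proposition~\ref{prop:function} gives a function $f_j$ on each $\Gamma_j$.

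The subspace $U_j=\{d:d_j=0\}$ satisfies $M_1U_j=M_2U_j=U_j$. So Lemma~\ref{lem:one-subspace} gives independent multipliers $g_j$ for the $U_j$ with no exceptional set. Put
\[f(x)=\prod_{j=1}^Lf_j(x_j)g_j(x).\]
Then $f\le C_1^L$ and its expected mean is $1$. For $d\ne0$,
\[\bE\Lambda_f(d)\le\prod_{j=1}^L\Lambda_{f_j}(d_j)\Pi_{g_j}(d)\le\theta_1^L,\]
since the $j$th factor is at most $(1+\eta)\theta$ if $d_j\ne0$, and at most $C^4\eta$ if $d_j=0$. Apply Lemma~\ref{lem:concentration} to fix $f$, and then apply \eqref{eq:sampling} to $2\alpha f$. This gives a set of density $2\alpha+o(1)$ with
\[\operatorname{pop}(A)\le16\alpha^4\theta_1^L+o(1).\]
As $L=\log(1/\alpha)/\log C_1+O(1)$, the right side is at most $\alpha^{4+c}$ for a suitable $c>0$, all small $\alpha$, and all large $n$.
\end{proof}

This also proves the necessity in Theorem~\ref{thm:main}.

\end{document}
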